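\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}

\title{On the polarization types of Prym--Tyurin varieties of Weyl group coverings and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A covering of a complex curve with monodromy in a Weyl group defines one Prym--Tyurin variety for each weight.
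We determine their polarizations when the monodromy is the whole group, the local monodromies are reflections, and each class of reflections occurs.

The first theorem gives the polarization type for all irreducible root systems, all weights and all genera of the base curve.
For these coverings it answers a question of Kanev and Lange.
The second theorem is a duality between the varieties attached to different weights.
It proves the conjecture of Kanev and Lange that the $n$-gonal construction over the projective line produces the dual of the Prym variety.

The third theorem is an application to the root system $F_4$.
A general abelian fivefold of type $(1,1,1,1,2)$, $(1,1,1,2,2)$, $(1,1,2,2,2)$ or $(1,2,2,2,2)$ is the Prym--Tyurin variety of a covering of the line of degree $24$ with $18$ branch points.
\end{abstract}

\section*{Introduction}
A tower of curves $C \to C' \to \PP^1$ of degrees $2$ and $n$ gives rise to a covering $X \to \PP^1$ of degree $2^n$.
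A point of $X$ is a choice of one point of $C$ above each point of a fibre of $C' \to \PP^1$.
This is the $n$-gonal construction.
The Jacobian of $X$ contains an abelian subvariety $P(X,\delta)$ isogenous to the Prym variety $P(C,C')$.
When $C \to C'$ is \'etale, the cases $n=3$ and $n=4$ are the constructions of Recillas \cite{Recillas} and Donagi \cite{Donagi81}.
When it is ramified and $n=2$, Pantazis \cite{Pantazis} found that the two abelian varieties are dual.

Later, Donagi \cite{Donagi93} and Kanev \cite{Kanev95} placed these constructions in the theory of Weyl groups.
A Galois covering $Z \to Y$ whose group is a Weyl group $W$ yields, for each weight $\lambda$, a curve $X_\lambda$ and a Prym--Tyurin variety $P_\lambda \subset JX_\lambda$.
All the $P_\lambda$ are isogenous.
For $Y=\PP^1$ and minuscule weights of types $A$, $D$, $E$, Kanev showed that the induced polarization is a multiple of a principal one.
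Lange and Pauly \cite{LP} computed its type for \'etale coverings and certain weights of types $A$, $D$, $E$, and they expected a similar result for simply ramified coverings.
Pandey \cite{Pandey} computed the pull-backs of the polarizations under the isogenies.
In another direction, Donagi and Pantev \cite{DP} proved that the generalized Prym varieties in the Hitchin systems of Langlands dual groups are dual.

Kanev and Lange \cite{KL} asked for simple formulas relating the polarization types for different weights.
They also conjectured that $P(X,\delta)$ is the dual of $P(C,C')$ for every simply ramified tower over $\PP^1$.
They proved this for $n=3$, where they also found the type over any base curve, and for all $n$ when $C \to C'$ is \'etale.

Our first theorem (\ref{thm:type}) expresses the type of $P_\lambda$ through the genus of $Y$, the numbers of branch points, and one lattice of the same rank as $W$.
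It applies to every weight and to every simple covering in the sense of Definition \ref{dfn:simple}.
The ramified analogue of the theorem of Lange and Pauly is a special case (Corollary \ref{cor:ADE}); \'etale coverings are not treated here.
The proof rests on a decomposition of the cohomology which becomes visible after pairs of branch points are added (Proposition \ref{prop:decomposition}).

The second theorem (\ref{thm:duality}) shows that over $\PP^1$ the varieties $P_\lambda$ form at most two isomorphism classes, and that these are dual to each other.
The conjecture of Kanev and Lange follows for all $n$ (Corollary \ref{cor:KL}).

The third theorem (\ref{thm:F4}) concerns $W(F_4)$-coverings of $\PP^1$ with $18$ branch points.
They have $15$ moduli, and we show that they dominate the moduli spaces of abelian fivefolds of the four non-principal types $(1,\dots,1,2,\dots,2)$.
This is a counterpart of the uniformization of principally polarized sixfolds by $W(E_6)$-coverings, due to Alexeev, Donagi, Farkas, Izadi and Ortega \cite{ADFIO}.

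Section \ref{sec:coverings} fixes the notation and contains the two propositions on which the remaining sections rely.

\section{Some topological properties of Weyl group coverings}
\label{sec:coverings}
In this section, we describe the period lattice of $P_\lambda$ by cocycles and decompose it into elementary pieces.

\subsection{Basic notations}
Let $V$ be a $\Q$-vector space of dimension $n$ with a positive definite inner product $(\ ,\ )$, and let $W \subset O(V)$ be an irreducible Weyl group.
We fix simple reflections $s_1,\dots,s_n$ and a set $\Sigma$ of representatives for the conjugacy classes of reflections; it has one or two elements.
We refer to \cite{Bourbaki} for root systems and to \cite{BL} for abelian varieties.

Let $Y$ be a compact connected Riemann surface of genus $g$, let $B \subset Y$ be finite, and put $\pi := \pi_1(Y \setminus B)$.
For $b \in B$, let $\gamma_b \in \pi$ be a loop going once around $b$.
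A surjective homomorphism $m : \pi \to W$ defines a connected Galois covering $Z \to Y$ with group $W$.

\begin{dfn}\label{dfn:simple}
The covering is \emph{simple} if each $m(\gamma_b)$ is a reflection and each conjugacy class of reflections contains some $m(\gamma_b)$.
\end{dfn}

Let $2k_s$ be the number of $b \in B$ for which $m(\gamma_b)$ is conjugate to $s$.
There is a character $W \to \{\pm1\}$ which is nontrivial on exactly the reflections conjugate to $s$.
Hence $k_s$ is an integer, and the second condition of the definition is automatic when $g=0$.
For types $A$, $D$, $E$ it says only that $B \neq \emptyset$.
From now on, the covering $Z \to Y$ is simple.

Put $H := (H^1(Z,\Q) \otimes V)^W$.
This is a Hodge structure of weight one.
Its elements are represented by closed $W$-equivariant $1$-forms on $Z$ with values in $V_\R$, which can be taken to vanish near the ramification points.
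It is polarized by
\[
E(\eta,\eta') := \frac{1}{\abs{W}} \int_Z (\eta \wedge \eta'),
\]
where the values are paired by the inner product.

By a \emph{cocycle} we mean a map $c : \pi \to V$ such that
\[
c(\gamma\gamma') = c(\gamma) + m(\gamma)c(\gamma'), \qquad c(\gamma_b^2)=0 \quad (b \in B).
\]
The last condition means that $c(\gamma) \in (1-m(\gamma))V$ whenever $\gamma$ is conjugate to some $\gamma_b$.
Integration along lifted loops identifies $H$ with the space of cocycles modulo the coboundaries $\gamma \mapsto (1-m(\gamma))v$.

Let $\lambda \in V$ be nonzero, with stabilizer $W_\lambda$, and put $X_\lambda := Z/W_\lambda$.
An unramified fibre of $X_\lambda \to Y$ is a copy of the orbit $W\lambda$.
A positive multiple of $\mu \mapsto \sum_{\nu \in W\lambda} (\mu,\nu)[\nu]$ is an integral correspondence on $X_\lambda$.
Its image in $JX_\lambda$ is the \emph{Prym--Tyurin variety} $P_\lambda$.
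This agrees with \cite[Section 1]{KL}, since the endomorphism $1-\delta$ used there differs from a nonzero multiple of ours by a multiple of the trace correspondence.
We write $\Theta_\lambda$ for the restriction to $P_\lambda$ of the principal polarization of $JX_\lambda$; we do not require it to be a multiple of a principal polarization.
Rescaling $\lambda$ does not change $(P_\lambda,\Theta_\lambda)$.

We identify the period lattice of $JX_\lambda$ with $H^1(X_\lambda,\Z)$.
The image of the correspondence in $\Q[W\lambda]$ consists of the vectors $\sum_\nu (v,\nu)[\nu]$ with $v \in V$.
Therefore $P_\lambda$ corresponds to the image of the injective morphism of Hodge structures
\[
j_\lambda : H \longrightarrow H^1(X_\lambda,\Q), \qquad \eta \longmapsto (\eta,\lambda).
\]
Since $V$ is absolutely irreducible,
\begin{equation}\label{eq:q}
\sum_{\mu \in W\lambda} (v,\mu)(v',\mu) = q_\lambda\,(v,v'), \qquad q_\lambda := \frac{\abs{W\lambda}\,(\lambda,\lambda)}{n}.
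\end{equation}
Summing over the sheets of $X_\lambda \to Y$, we see that $j_\lambda$ pulls the cup product back to $q_\lambda E$.

\subsection{On the period lattice of $P_\lambda$}
A \emph{$W$-lattice} is a $W$-stable lattice $M \subset V$ of rank $n$.
Let $H(M) \subset H$ be the lattice of classes of $M$-valued cocycles.
For a reflection $s$, let $a_s = a_s(M)$ be a generator of $M \cap (1-s)V$.
For $v \in M$ we have $v - sv \in \Z a_s$, that is, $2(v,a_s)/(a_s,a_s) \in \Z$.
Hence $R_M := \{\pm a_s\}$ is a reduced root system with Weyl group $W$.

The $W$-lattice attached to $\lambda$ is
\[
M_\lambda := \{ v \in V : (v,\mu) \in \Z \text{ for all } \mu \in W\lambda \}.
\]
The next proposition should be compared with the description of Prym varieties by $W$-lattices in \cite{Donagi93}.

\begin{prop}\label{prop:lattice}
We have $j_\lambda^{-1}(H^1(X_\lambda,\Z)) = H(M_\lambda)$.
Hence $P_\lambda \cong H_\R / H(M_\lambda)$, and the Riemann form of $\Theta_\lambda$ is $q_\lambda E$.
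\end{prop}

\begin{proof}
For a cocycle $c$, the periods of $j_\lambda(c)$ are the numbers $(c(\gamma),\lambda)$ with $\gamma \in m^{-1}(W_\lambda)$.
They are integers if $c$ takes values in $M_\lambda$.

Conversely, assume that they are integers.
As the covering is simple, there are $\sigma_1,\dots,\sigma_n \in \pi$, each conjugate to some $\gamma_b$, with $m(\sigma_i)=s_i$.
Then $c(\sigma_i) \in (1-s_i)V$.
The simple roots are linearly independent, so there is $v \in V$ with $(1-s_i)v = c(\sigma_i)$ for all $i$.
After subtracting a coboundary, we may assume that $c(\sigma_i)=0$ for all $i$.

Let $\nu \in \ker m$ and $\gamma \in \pi$.
Then $c(\gamma^{-1}\nu\gamma) = m(\gamma)^{-1}c(\nu)$, so
\[
(c(\nu), m(\gamma)\lambda) = (c(\gamma^{-1}\nu\gamma),\lambda) \in \Z .
\]
Thus $c(\ker m) \subset M_\lambda$.
The group $\pi$ is generated by $\ker m$ and the $\sigma_i$, and therefore $c(\pi) \subset M_\lambda$.
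\end{proof}

\subsection{On a stable decomposition of the cohomology}
We shall treat all $W$-lattices at the same time.

\begin{dfn}
A \emph{lattice system} is a finite dimensional symplectic $\Q$-vector space $A$, together with a lattice $A(M) \subset A$ for each $W$-lattice $M$.
An isomorphism $A \cong A'$ is an isometry which maps $A(M)$ onto $A'(M)$ for all $M$.
\end{dfn}

The space $H$ is a lattice system, and it depends only on the oriented topological type of the covering.
With $\det$ denoting the standard alternating form on $\Q^2$, we define two further kinds of lattice systems:
\[
\begin{array}{lll}
U := V \otimes \Q^2, & \text{with the form } (\ ,\ ) \otimes \det, & U(M) := M \otimes \Z^2, \\[2pt]
U_s := (1-s)V \otimes \Q^2, & \text{with the form } \frac12 (\ ,\ ) \otimes \det, & U_s(M) := \Z a_s \otimes \Z^2 .
\end{array}
\]
Up to isomorphism, $U_s$ depends only on the conjugacy class of the reflection $s$.
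We write $A \sim A'$ if $A \perp A'' \cong A' \perp A''$ for some orthogonal sum $A''$ of systems of the form $U_s$.

\begin{prop}\label{prop:decomposition}
For every simple covering,
\begin{equation}\label{eq:decomposition}
H \perp U_{s_1} \perp \dots \perp U_{s_n} \ \sim\ U^{\perp g} \perp \mathop{\perp}_{s \in \Sigma} U_s^{\perp k_s}.
\end{equation}
\end{prop}

The proof needs two lemmas on surgeries of coverings.
The first one removes a part of the base.

\begin{lem}\label{lem:collapse}
Let $S \subset Y$ be a compact connected subsurface whose boundary is one circle disjoint from $B$, and let $Y'$ be obtained by collapsing $S$ to a point.
In each of the following cases, $m$ induces a simple covering of $Y'$, whose lattice system we denote by $H'$.
\begin{enumerate}[(a)]
\item If $S$ has genus $h$, $S \cap B = \emptyset$, and $m$ is trivial on $\pi_1(S)$, then $H \cong H' \perp U^{\perp h}$.
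\item If $S$ is a disc containing three points of $B$, and $m(\pi_1(S \setminus B)) = \{1,s\}$, then $H \cong H' \perp U_s$.
Here the image of $S$ is a branch point with monodromy $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the base point on $\partial S$, and let $\gamma$ be the boundary loop.
Then $\pi$ is the amalgam of $\pi_1(S \setminus B)$ and $\pi^{\rm out} := \pi_1(Y \setminus (B \cup \operatorname{int} S))$ over $\gamma$.
In both cases $m(\pi^{\rm out})=W$, and no class of reflections is lost.

(a) A cocycle restricts to a homomorphism on $\pi_1(S)$, so it vanishes on $\gamma$.
Hence the $M$-valued cocycles for $Y$ form the direct sum of $M \otimes H^1(S,\Z)$ and the $M$-valued cocycles for $Y'$.
Over $\Q$, all coboundaries lie in the second summand.
The classes of the two summands are represented by forms supported over the interior and the exterior of $S$ respectively, so they are orthogonal.
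On the first summand, $E$ is the tensor product of the inner product and the intersection form of $S$.
This is $U^{\perp h}$.

(b) Choose standard loops $\gamma_1,\gamma_2,\gamma_3$ in $S \setminus B$ with $\gamma = \gamma_1\gamma_2\gamma_3$.
A cocycle $c$ for $Y$ is the same as a cocycle $c'$ for $Y'$ together with three vectors $c_i = c(\gamma_i) \in (1-s)V$ such that
\[
c_1 - c_2 + c_3 = c'(\gamma).
\]
Let $\iota(c')$ be the cocycle with $c_1=c_2=c_3=c'(\gamma)$.
Let $T$ be the space of cocycles with $c'=0$; it has the coordinates $c_1, c_3$.
Then $c = \iota(c') + c''$ with a unique $c'' \in T$, and $c$ is $M$-valued if and only if $c'$ and $c''$ are.
The coboundaries for $Y$ are the images under $\iota$ of those for $Y'$.
Therefore $H = \iota(H') \oplus T$, compatibly with all the lattices.

Represent a class of $H'$ by a form which vanishes near the collapsed point, and extend it by zero over $S$.
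The resulting cocycle has $c_1=c_2=c_3=0$, so this extension represents the image of the class under $\iota$.
In particular, $\iota$ preserves $E$.

A connected component $\tilde S$ of the inverse image of $S$ in $Z$ is a double covering of $S$.
It has genus one and one boundary circle, and $s$ acts by $-1$ on its first homology.
The lifts of $\gamma_1\gamma_2$ and $\gamma_2\gamma_3$ form a basis of $H_1(\tilde S,\Z)$.
A cocycle in $T$ takes the values $-c_3$ and $c_1$ on these loops.
It is therefore represented by a closed $s$-anti-invariant form on $\tilde S$ with values in $(1-s)V_\R$ and with these periods, vanishing near $\partial \tilde S$ and extended to $Z$ by equivariance.
Thus $T$ is orthogonal to $\iota(H')$.
Since there are $\abs{W}/2$ components $\tilde S$, the form $E$ on $T$ is half the tensor product of the inner product and the intersection form of $\tilde S$.
Hence $T \cong U_s$.
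\end{proof}

The second surgery adds branch points.
Let $D \subset Y \setminus B$ be a closed disc, $\tilde D \subset Z$ one of its lifts, and $s$ a reflection.
Replace $\tilde D \cup s\tilde D$ by the double covering of $D$ branched at two interior points, and do the same equivariantly for its translates.
We call this the \emph{insertion of a pair} with monodromy $s$.
Stabilization of this kind is familiar from the theorem of Conway and Parker on Hurwitz spaces (see \cite{FV}).

\begin{lem}\label{lem:insertion}
The insertion of a pair with monodromy $s$ into a simple covering replaces $H$ by $H \perp U_s$.
\end{lem}

\begin{proof}
The unramified part of $Z$ is connected.
Hence an isotopy of $Y$ fixing $B$, lifted equivariantly to $Z$, can carry $\tilde D$ to any other lifted disc.
So the topological type of the new covering does not depend on $\tilde D$.
As the covering is simple, $s$ fixes a point of $Z$, which lies over some $b \in B$.
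Take $\tilde D$ close to this point.
Then a small disc $S$ containing $b$ and $D$ satisfies the hypothesis of Lemma \ref{lem:collapse} (b) for the new covering.
Collapsing $S$ gives back the original covering.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
By Lemma \ref{lem:insertion}, an insertion adds $U_s$ to both sides of (\ref{eq:decomposition}).
So the assertion holds before an insertion if and only if it holds afterwards.

First, we reduce to $g=0$.
Choose a bouquet of $2g$ loops in $Y \setminus B$ whose regular neighbourhood has genus $g$ and one boundary circle.
Let $\alpha$ be one of the loops, and let $D$ be a small disc meeting the bouquet only in an arc of $\alpha$.
Let $\tilde D$ be the lift of $D$ met by the lift of $\alpha$ from the base point.
Insert a pair with monodromy $s$, with the two new points on opposite sides of $\alpha$.
The lift of $\alpha$ now enters through $\partial \tilde D$ and leaves through $\partial (s\tilde D)$.
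Thus $m(\alpha)$ is replaced by $s\,m(\alpha)$, and the monodromies of the other loops do not change.
Since the reflections generate $W$, finitely many insertions make $m$ trivial on the bouquet.
Lemma \ref{lem:collapse} (a) then splits off $U^{\perp g}$ and leaves a simple covering of the sphere.

Next, let $g=0$.
Standard loops describe the covering by a sequence of reflections $(t_1,\dots,t_l)$ with product $1$.
After $n$ insertions, the sequence is
\begin{equation}\label{eq:sequence}
(s_1,s_1,\dots,s_n,s_n,\ t_1,\dots,t_l).
\end{equation}
On the part following the first $2n$ entries we allow two operations and their inverses.
One inserts two equal adjacent entries.
The other replaces adjacent entries $(t,t')$ by $(tt't,t)$, and it is only a change of the standard loops.
Because of the first $2n$ entries, all the coverings obtained in this way are simple.
So these operations do not affect the validity of (\ref{eq:decomposition}).

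Words in reflections modulo these operations form the group $\tilde W$ with generators $[t]$ and relations $[t]^2=1$, $[t][t'][t]=[tt't]$.
In $\tilde W$, a palindromic word of odd length equals the generator given by its product in $W$.
Hence the $[s_i]$ generate $\tilde W$, and if $s_is_j$ has order $r$, then
\[
([s_i][s_j])^{r} = [(s_is_j)^{r-1}s_i]\,[s_j] = [s_j]^2 = 1.
\]
By the Coxeter presentation, $\tilde W \to W$ is an isomorphism.
Therefore $(t_1,\dots,t_l)$ can be removed from (\ref{eq:sequence}).
(A sharper normal form, without insertions, is proved in \cite{Kanev06}.)

It remains to treat $(s_1,s_1,\dots,s_n,s_n)$.
Let $c_i,c_i' \in (1-s_i)V$ be the values of a cocycle on the $i$-th pair of loops.
The relation in $\pi$ gives $\sum_i (c_i-c_i')=0$, so $c_i=c_i'$ for all $i$.
There is $v \in V$ with $(1-s_i)v=c_i$ for all $i$, and the cocycle is the coboundary of $v$.
Thus $H=0$, and the two sides of (\ref{eq:decomposition}) are isomorphic.
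\end{proof}

\section{The polarization type}
\label{sec:type}
In this section, we compute the type of $\Theta_\lambda$.
For a polarization $L$ of type $(d_1,\dots,d_p)$, let $K(L) \cong \bigoplus_i (\Z/d_i)^2$ be the kernel of the associated isogeny.
The dimension $p$ and the group $K(L)$ determine the type.

The map $v \mapsto ((v,\mu))_{\mu \in W\lambda}$ embeds $M_\lambda$ in $\Z^{W\lambda}$.
By (\ref{eq:q}), the standard inner product of $\Z^{W\lambda}$ restricts to $q_\lambda(\ ,\ )$.
Let $e_1,\dots,e_n$ be the elementary divisors of the Gram matrix of $M_\lambda$ for this inner product.
For a reflection $s$, with $a_s=a_s(M_\lambda)$, put
\[
d(s) := \frac{q_\lambda\,(a_s,a_s)}{2} = \frac12 \sum_{\mu \in W\lambda} (a_s,\mu)^2 .
\]
It is an integer, because $s$ permutes the nonzero terms in pairs.
These numbers depend only on $W$ and $\lambda$.

\begin{thm}\label{thm:type}
For every simple covering of a curve of genus $g$ and every nonzero $\lambda \in V$, the variety $P_\lambda$ has dimension $\frac12\abs{B} + n(g-1)$, and
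\begin{equation}\label{eq:type}
K(\Theta_\lambda) \oplus \bigoplus_{i=1}^n \bigl(\Z/d(s_i)\bigr)^2
\ \cong\
\bigoplus_{s \in \Sigma} \bigl(\Z/d(s)\bigr)^{2k_s} \oplus \bigoplus_{i=1}^n (\Z/e_i)^{2g}.
\end{equation}
This determines the type of $\Theta_\lambda$.
\end{thm}

\begin{proof}
Comparing dimensions in (\ref{eq:decomposition}) gives the first assertion.
Evaluate (\ref{eq:decomposition}) at $M_\lambda$, and multiply all the forms by $q_\lambda$.
Every summand becomes an integral symplectic lattice.
The discriminant groups of $U_s(M_\lambda)$ and $U(M_\lambda)$ are then $(\Z/d(s))^2$ and $\bigoplus_i (\Z/e_i)^2$.
By Proposition \ref{prop:lattice}, that of $H(M_\lambda)$ is $K(\Theta_\lambda)$.
Direct summands of finite abelian groups can be cancelled, which proves (\ref{eq:type}) and the last assertion.
\end{proof}

\begin{cor}\label{cor:ADE}
Let $R$ be of type $A$, $D$ or $E$, with roots of norm $2$.
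Let $\lambda$ be a weight such that $M_\lambda$ is contained in its dual lattice $M_\lambda^*$.
Then $\Theta_\lambda$ is $q_\lambda$ times a polarization $L$ with
\[
K(L) \cong (M_\lambda^*/M_\lambda)^{2g}.
\]
In particular, this holds with $M_\lambda = \Z R$ whenever $W\lambda$ generates the weight lattice.
\end{cor}

\begin{proof}
The roots lie in $M_\lambda$, and they are primitive because $M_\lambda$ is integral.
So $d(s)=q_\lambda$, and the $e_i/q_\lambda$ are the elementary divisors of $M_\lambda$ for $(\ ,\ )$.
Now apply Theorem \ref{thm:type}.
\end{proof}

For the weights considered in \cite{LP}, this is the group found there for \'etale coverings.

\begin{exam}
If $M_\lambda$ is unimodular in Corollary \ref{cor:ADE}, then $L$ is principal, whatever the base curve.
This happens for all the fundamental weights of $E_8$, and for the half-spin weights of $D_{4k}$.
It also happens for the $k$-th fundamental weight of $A_{k^2-1}$, since $W\lambda$ then generates the unique lattice of index $k$ between the root lattice and the weight lattice.
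In the last case $X_\lambda$ parametrizes the $k$-element subsets of the fibres of a covering of degree $k^2$, and $q_\lambda = \binom{k^2-2}{k-1}$.
\end{exam}

\begin{exam}\label{exam:table}
Suppose that there are two classes of reflections.
Let $D_n \subset \Z^n$ be the lattice of vectors with even coordinate sum.
Up to scaling, the $W(B_n)$-lattices are $\Z^n$, $D_n$ and $D_n^*$.
For $F_4$ and $G_2$, every $W$-lattice $M$ is the root lattice of $R_M$.
Let $2k$ and $2k'$ be the numbers of branch points belonging to the short and the long roots of $R_{M_\lambda}$, and let $d$ be the value of $d(s)$ for a short root.
Then the type of $\Theta_\lambda$ is $d$ times the following, where exponents denote multiplicities.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
M_\lambda & R_{M_\lambda} & \text{type divided by } d \\ \hline
\Z^n & B_n & (1^{k-1},\ 2^{k'-n+1+ng}) \\
D_n,\ n \text{ odd} & C_n & (1^{k+(n-1)(g-1)},\ 2^{k'-1},\ 4^{g}) \\
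D_n,\ n \text{ even} & C_n & (1^{k-n+1+(n-2)g},\ 2^{k'-1+2g}) \\
D_n^*,\ n \ge 3 \text{ odd} & B_n & ((\frac12)^{g},\ 1^{k-1},\ 2^{k'+(n-1)(g-1)}) \\
D_n^*,\ n \ge 4 \text{ even} & B_n & (1^{k-1+2g},\ 2^{k'-n+1+(n-2)g}) \\
\Z R_{M_\lambda} & F_4 & (1^{k-2+2g},\ 2^{k'-2+2g}) \\
\Z R_{M_\lambda} & G_2 & (1^{k-1+g},\ 3^{k'-1+g})
\end{array}
\]
The spinor weight $\lambda = (\frac12,\dots,\frac12)$ has $M_\lambda = D_n$ and $d=2^{n-2}$.
For $n=3$, the second row recovers \cite[Theorem 2]{KL}.
\end{exam}

\section{A duality between Prym--Tyurin varieties}
\label{sec:duality}
In this section, we compare the varieties attached to two weights and prove the conjecture of Kanev and Lange.
For a root system $R \subset V$, put $R^\vee := \{2a/(a,a) : a \in R\}$.

\begin{thm}\label{thm:duality}
Let $\lambda,\lambda' \in V$ be nonzero, and put $M := M_\lambda$, $M' := M_{\lambda'}$.
\begin{enumerate}[(i)]
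\item If $g=0$ and $R_{M'}=R_M$, then $H(M')=H(M)$. Hence $P_{\lambda'} \cong P_\lambda$, and the two polarizations are proportional.
\item If $R_{M'}=R_M^\vee$, and if $g=0$ or $M'=M^*$, then $H(M')$ is the dual lattice of $H(M)$ for $E$. Hence $P_{\lambda'}$ is isomorphic to the dual of $P_\lambda$.
\end{enumerate}
In particular, over $\PP^1$ any two of the varieties $P_\lambda$ are isomorphic or dual.
\end{thm}

\begin{proof}
Consider two properties of a lattice system $A$: that $A(M')=A(M)$, and that $A(M')$ is the dual lattice of $A(M)$.
Each of them holds for an orthogonal sum if and only if it holds for all the summands.
So by Proposition \ref{prop:decomposition}, it holds for $H$ as soon as it holds for all the $U_s$ and, if $g>0$, for $U$.

The system $U_s$ has the first property when $a_s(M') = \pm a_s(M)$.
It has the second when $(a_s(M),a_s(M')) = \pm2$, which is the condition $R_{M'}=R_M^\vee$.
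The system $U$ has the second property when $M'=M^*$.
This proves the assertions on lattices.
The complex structure of $H_\R$ does not depend on the weight, and $E$ is a polarization.
Thus the assertions on abelian varieties follow from Proposition \ref{prop:lattice}.

Finally, a reduced root system in $V$ with Weyl group $W$ is a rational multiple of $R_M$ or of $R_M^\vee$.
If $g=0$, we can therefore rescale $\lambda'$ so that (i) or (ii) applies.
\end{proof}

Part (ii) is close to the duality of Hitchin fibres in \cite[Theorem A]{DP}, which is proved by a different method for $K_Y$-valued cameral coverings of curves of positive genus.

We return to the $n$-gonal construction.
Let $C \to C' \to \PP^1$ be a tower of smooth connected curves of degrees $2$ and $n \ge 2$.
Its monodromy group lies in the group $W(B_n)$ of signed permutations of the standard basis $\epsilon_1,\dots,\epsilon_n$ of $V=\Q^n$.
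The tower is called simply ramified if all its local monodromies are reflections.
Let $X \to \PP^1$ be the associated covering of degree $2^n$.

Let $(d_1,\dots,d_p)$ be the type of the polarization induced on $P(C,C')$.
Kanev and Lange \cite[Theorem 1]{KL} constructed a canonical isogeny
\[
\mu : \widehat{P}(C,C') \longrightarrow P(X,\delta)
\]
which pulls the induced polarization back to $2^{n-1}/(d_1d_p)$ times the dual polarization.
Thus the pull-back has type $(2^{n-1}/d_p,\dots,2^{n-1}/d_1)$.
Their conjecture is the following statement.

\begin{cor}\label{cor:KL}
For every simply ramified tower $C \to C' \to \PP^1$, the isogeny $\mu$ is an isomorphism.
\end{cor}

\begin{proof}
The case where $C \to C'$ is \'etale is proved in \cite[Section 4]{KL}.
Suppose that $C \to C'$ has $2r>0$ branch points, and let $g'$ be the genus of $C'$.
The monodromy group of $C' \to \PP^1$ is transitive and generated by transpositions, so it is the symmetric group.
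That of the tower also contains a sign change, so it is $W(B_n)$.
Hence the Galois closure of the tower is a simple covering.

Put $\lambda = \epsilon_1$ and $\lambda' = (\frac12,\dots,\frac12)$.
Then $X_\lambda = C$, $P_\lambda = P(C,C')$, $X_{\lambda'} = X$ and $P_{\lambda'} = P(X,\delta)$.
Moreover,
\[
\begin{array}{lll}
M_\lambda = \Z^n, & R_{M_\lambda} = \{\pm\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}, & q_\lambda = 2, \\[2pt]
M_{\lambda'} = D_n, & R_{M_{\lambda'}} = \{\pm2\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}, & q_{\lambda'} = 2^{n-2}.
\end{array}
\]
The two root systems are dual, so $P(X,\delta)$ is the dual of $P(C,C')$ by Theorem \ref{thm:duality}.

The covering $C' \to \PP^1$ has $2(g'+n-1)$ branch points.
By Theorem \ref{thm:type}, the types of $P(C,C')$ and $P(X,\delta)$ are
\[
(\underbrace{1,\dots,1}_{r-1},\underbrace{2,\dots,2}_{g'})
\quad\text{and}\quad
(\underbrace{2^{n-2},\dots,2^{n-2}}_{g'},\underbrace{2^{n-1},\dots,2^{n-1}}_{r-1}).
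\]
So the polarization of $P(X,\delta)$ and its pull-back by $\mu$ have the same type.
Therefore $\mu$ has degree one.
\end{proof}

\begin{rmk}
Keep the notation of this proof, with $r>0$.
A point of $X$ is a divisor on $C$ which forms half of a fibre of $C \to \PP^1$, and this defines a homomorphism $JX \to JC$.
On cohomology it is $j_\lambda j_{\lambda'}^*$, where $j_{\lambda'}^*$ is the adjoint of $j_{\lambda'}$ for $E$ and the cup product.
Its composite with the transposed homomorphism is the multiplication by $q_\lambda q_{\lambda'} = 2^{n-1}$ on $P(C,C')$.
Since $H^1(X,\Z)$ is unimodular, $j_{\lambda'}^*$ maps it onto the dual lattice of $H(D_n)$, which is $H(\Z^n)$.
Hence $JX \to P(C,C')$ is surjective and has connected kernel.
\end{rmk}

\section{Coverings of type $F_4$ and abelian fivefolds}
\label{sec:F4}
In this section, $W=W(F_4)$, $Y=\PP^1$, $\abs{B}=18$, and $\lambda$ is a root.
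The curve $X_\lambda$ has degree $24$ over $\PP^1$, and $P_\lambda$ has dimension $5$.

Let $2k$ of the branch points belong to the short roots of $F_4$.
Give the short roots the norm $1$.
If $\lambda$ is long, then $R_{M_\lambda}=F_4$ and $q_\lambda=12$.
If $\lambda$ is short, then $R_{M_\lambda}=F_4^\vee$ and $q_\lambda=6$.
By Example \ref{exam:table}, $\Theta_\lambda$ is $6$ times a polarization $L_\lambda$ of type
\begin{equation}\label{eq:F4type}
(1^{k-2},2^{7-k}) \ \text{ if $\lambda$ is long}, \qquad (1^{7-k},2^{k-2}) \ \text{ if $\lambda$ is short}.
\end{equation}
The Hurwitz space of these coverings, modulo the automorphisms of $\PP^1$, has dimension $15$.
The pairs $(P_\lambda,L_\lambda)$ define a morphism from it to the moduli space of polarized abelian fivefolds of the type (\ref{eq:F4type}).
The target is irreducible and also has dimension $15$.

\begin{thm}\label{thm:F4}
For $k=3$ and $k=5$, and for both lengths of $\lambda$, this morphism is dominant and generically finite.
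In particular, a general polarized abelian fivefold of type $(1,1,1,1,2)$, $(1,1,1,2,2)$, $(1,1,2,2,2)$ or $(1,2,2,2,2)$ is of the form $(P_\lambda,L_\lambda)$.
\end{thm}

Following the method of \cite{ADFIO}, we let the branch points degenerate maximally and show that the resulting monodromy operators are linearly independent.
Let $\mathcal I$ consist of the $15$ sets
\[
\{1\},\dots,\{9\},\quad \{1,2\},\ \{3,4\},\ \{5,6\},\ \{7,8\},\quad \{1,2,3,4\},\ \{5,6,7,8\}.
\]
For roots $a_1,\dots,a_9$ spanning $V$, define a space of dimension $5$ and quadratic forms on it by
\[
K := \Bigl\{ u \in \R^9 : \sum_{i=1}^9 u_ia_i = 0 \Bigr\}, \qquad
F_I(u) := \Bigl\lVert \sum_{i \in I} u_ia_i \Bigr\rVert^2 \quad (I \in \mathcal I).
\]
The algebraic part of the proof is the next lemma.

\begin{lem}\label{lem:roots}
For $k=3$ and $k=5$, there are roots $a_1,\dots,a_9$ of $F_4$, exactly $k$ of them short, such that their reflections generate $W$ and the forms $F_I$ are linearly independent.
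\end{lem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity.
We realize $F_4$, up to scaling, in $V=\Q(\omega)^2$ with the inner product $\re(2z\bar z' + w\bar w')$.
The lattice $\{(z,w) \in \Z[\omega]^2 : z \equiv w \bmod \sqrt{-3}\}$ is similar to $D_4$.
Its vectors of norms $3$ and $6$ are the short and the long roots of $F_4$.
Up to the six units of $\Z[\omega]$, they are
\[
(1,\omega^j),\ (0,\sqrt{-3}) \qquad\text{and}\qquad (1,-2\omega^j),\ (\sqrt{-3},0) \qquad (j=0,1,2).
\]
Put $\zeta := -2\omega$ if $k=3$ and $\zeta := \omega$ if $k=5$, and let
\[
v_1 = (1,0), \qquad v_2 = (1,-2), \qquad v_3 = (1,\zeta), \qquad v_4 = (1,1).
\]
The roots in the plane $\Q(\omega)v_i$ form a system $A_2$.
Let $a_{2i-1},a_{2i}$ be a base of it, and let $a_9 := (0,\sqrt{-3})$.
Exactly $k$ of the nine roots are short.

The roots $a_1,\dots,a_4$ generate an irreducible subsystem of rank $4$ in the system $D_4$ of long roots.
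It is not $A_4$, as $5$ does not divide $\abs{W}$, so it is the whole of $D_4$.
The short roots fall into three orthogonal frames, whose reflections map to the three transpositions of $W/W(D_4) \cong S_3$.
The roots $a_7$ and $a_8$ lie in different frames.
Hence the nine reflections generate $W$.

Next, define complex-valued linear forms $x_1,\dots,x_4$ on $K$ by
\[
u_{2i-1}a_{2i-1} + u_{2i}a_{2i} = \sqrt{-3}\,x_iv_i .
\]
Put $x:=x_2$, $y:=x_3$ and $t:=u_9$.
Then $(x,y,t)$ identifies $K$ with $\C^2 \times \R$, and
\[
x_1 = -3x-(1-\zeta)y+t, \qquad x_4 = 2x-\zeta y-t.
\]
Since $(a_{2i-1},a_{2i}) \ne 0$, the span of the $F_I$ contains all quadratic forms in $u_{2i-1},u_{2i}$.
It also contains $t^2$, $\re(x_1\bar x_2)$ and $\re((2+\zeta)x_3\bar x_4)$.

Let $\varphi$ be a real linear functional on the quadratic forms on $K$ which vanishes on all the $F_I$, and extend it $\C$-linearly.
It vanishes on $t^2$ and on all $x_i^2$, $\bar x_i^2$, $\abs{x_i}^2$.
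From $\varphi(x_4^2)=\varphi(x_1^2)=0$ we get
\begin{equation}\label{eq:linear}
\begin{aligned}
2\zeta\,\varphi(xy) + 2\varphi(xt) - \zeta\,\varphi(yt) &= 0, \\
3(1-\zeta)\varphi(xy) - 3\varphi(xt) - (1-\zeta)\varphi(yt) &= 0.
\end{aligned}
\end{equation}
Hence, for some $\rho \in \C$,
\[
\varphi(xy) = (2+\zeta)\rho, \qquad \varphi(xt) = \zeta(1-\zeta)\rho, \qquad \varphi(yt) = 6\rho.
\]
The equations $\varphi(\abs{x_4}^2)=\varphi(\abs{x_1}^2)=0$ are the real parts of (\ref{eq:linear}) with $\varphi(\bar xy)$ in place of $\varphi(xy)$.
So $\sigma := \varphi(\bar xy)-\varphi(xy)$ satisfies $\re(\zeta\sigma)=\re((1-\zeta)\sigma)=0$.
As $\zeta$ is not real, $\sigma=0$.
The two remaining conditions now read
\begin{align*}
0 &= \re \varphi(x_1\bar x_2) = -2\re\bigl((1-\zeta)\rho\bigr), \\
0 &= \re \varphi\bigl((2+\zeta)x_3\bar x_4\bigr) = -2\re\bigl((2+\zeta)(1-\zeta)\rho\bigr).
\end{align*}
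Again because $\zeta$ is not real, $\rho=0$.
Thus $\varphi=0$, and the $15$ forms $F_I$ span the $15$-dimensional space of quadratic forms on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F4}]
Take real points $b_1<\dots<b_{18}$ and standard loops $\gamma_1,\dots,\gamma_{18}$ based at $\infty$.
Let $m(\gamma_{2i-1})=m(\gamma_{2i})$ be the reflection in the root $a_i$ of Lemma \ref{lem:roots}.
This defines a simple covering with $2k$ branch points belonging to short roots.

For $I \in \mathcal I$, choose a round disc $D_I \subset \C$ with real centre which contains exactly the points $b_{2i-1},b_{2i}$ with $i \in I$.
We arrange that any two of these discs are nested or disjoint.
The boundary of $D_I$ represents $\gamma_I := \prod_{i \in I}\gamma_{2i-1}\gamma_{2i}$, and $m(\gamma_I)=1$.

Let $\Delta$ be the unit disc.
For $z=(z_I) \in (\Delta \setminus \{0\})^{15}$, apply to the contents of each $D_I$ the homothety of ratio $z_I$ about its centre, beginning with the smallest discs.
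This gives a holomorphic family of configurations of $18$ distinct points.
A turn of $z_I$ around $0$ acts on $\pi$ by a Dehn twist along $\partial D_I$.
For a suitable orientation, it conjugates the loops $\gamma_j$ with $b_j \in D_I$ by $\gamma_I$ and fixes the others.
This preserves $m$.
So we obtain a family of coverings, and of polarized abelian varieties, over $(\Delta \setminus \{0\})^{15}$.

Write the action of this twist on $H$ as $1+N_I$.
For a cocycle $c$,
\[
(N_Ic)(\gamma_j) =
\begin{cases}
(1-m(\gamma_j))\,c(\gamma_I) & \text{if } b_j \in D_I, \\
0 & \text{otherwise.}
\end{cases}
\]
This cocycle vanishes on every product $\gamma_{2i-1}\gamma_{2i}$, so $N_JN_I=0$ for all $I,J$.
The covering is trivial over a thin annulus along $\partial D_I$.
The class $N_Ic$ is represented by $\pm c(\gamma_I)\,d\chi$, where $\chi$ is a function increasing from $0$ to $1$ across this annulus.
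Therefore
\[
E(N_Ic,c) = \pm \lVert c(\gamma_I) \rVert^2 .
\]
Define $u_i$ by $c(\gamma_{2i-1}\gamma_{2i}) = u_ia_i$.
The only relation among the values $c(\gamma_j)$ is $\sum_i u_ia_i=0$.
Hence $c \mapsto u$ is a surjection $H_\R \to K$, and $E(N_Ic,c)=\pm F_I(u)$.
By Lemma \ref{lem:roots}, the $N_I$ are linearly independent.

The sum of the images of the $N_I$ is isotropic, and its orthogonal complement is the intersection of their kernels.
Choose a rational symplectic basis of $H$ adapted to a Lagrangian subspace between these two.
In this basis, $1+N_I$ acts on the Siegel upper half space as the translation by a symmetric matrix $B_I$, and the $B_I$ are linearly independent.
By the nilpotent orbit theorem \cite[Theorem 4.12]{Schmid}, the period matrix of the family has the form
\[
\tau(z) = \sum_{I \in \mathcal I} \pm\frac{\log z_I}{2\pi\sqrt{-1}}\,B_I + \tau_0(z),
\]
where $\tau_0$ is holomorphic near the origin of $\Delta^{15}$.
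As $z \to 0$, the matrices $2\pi\sqrt{-1}\,z_I\,\partial\tau/\partial z_I$ tend to $\pm B_I$.
So the differential of $\tau$ has rank $15$ for small $z$.
The period matrix is the same for both lengths of $\lambda$, since it depends only on the Hodge structure $H$.
Thus both morphisms are dominant, and they are generically finite by the equality of dimensions.
By (\ref{eq:F4type}), the values $k=3$ and $k=5$ give the four types in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFIO} V. Alexeev, R. Donagi, G. Farkas, E. Izadi and A. Ortega,
The uniformization of the moduli space of principally polarized abelian 6-folds,
J. reine angew. Math. 761 (2020), 163--217.

\bibitem{BL} C. Birkenhake and H. Lange,
Complex Abelian Varieties, 2nd ed., Springer, 2004.

\bibitem{Bourbaki} N. Bourbaki,
Lie Groups and Lie Algebras, Chapters 4--6, Springer, 2002.

\bibitem{Donagi81} R. Donagi,
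The tetragonal construction,
Bull. Amer. Math. Soc. (N.S.) 4 (1981), 181--185.

\bibitem{Donagi93} R. Donagi,
Decomposition of spectral covers,
Ast\'erisque 218 (1993), 145--175.

\bibitem{DP} R. Donagi and T. Pantev,
Langlands duality for Hitchin systems,
Invent. Math. 189 (2012), 653--735.

\bibitem{FV} M. Fried and H. V\"olklein,
The inverse Galois problem and rational points on moduli spaces,
Math. Ann. 290 (1991), 771--800.

\bibitem{Kanev95} V. Kanev,
Spectral curves and Prym--Tjurin varieties I,
in: Abelian Varieties (Egloffstein, 1993), de Gruyter, 1995, 151--198.

\bibitem{Kanev06} V. Kanev,
Hurwitz spaces of Galois coverings of $\PP^1$, whose Galois groups are Weyl groups,
J. Algebra 305 (2006), 442--456.

\bibitem{KL} V. Kanev and H. Lange,
Polarization types of isogenous Prym--Tyurin varieties,
in: Curves and Abelian Varieties, Contemp. Math. 465, Amer. Math. Soc., 2008, 147--174; arXiv:0707.0364.

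\bibitem{LP} H. Lange and C. Pauly,
Polarizations of Prym varieties for Weyl groups via abelianization,
J. Eur. Math. Soc. 11 (2009), 315--349.

\bibitem{Pandey} Y. Pandey,
Prym subvarieties $P_\lambda$ of Jacobians via Schur correspondences between curves,
Ann. Fac. Sci. Toulouse Math. (6) 19 (2010), 603--633.

\bibitem{Pantazis} S. Pantazis,
Prym varieties and the geodesic flow on $SO(n)$,
Math. Ann. 273 (1986), 297--315.

\bibitem{Recillas} S. Recillas,
Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves,
Bol. Soc. Mat. Mexicana (2) 19 (1974), 9--13.

\bibitem{Schmid} W. Schmid,
Variation of Hodge structure: the singularities of the period mapping,
Invent. Math. 22 (1973), 211--319.

\end{thebibliography}

\end{document}
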